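\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Qa}{\mathcal{Q}_a}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\artanh}{artanh}

\title{Sharp Bounds on Action Volatility in a Changing World}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how often behavior changes when rational agents learn from their predecessors about a state that follows a Markov chain. With binary signals and temporary information cascades, actions are known to switch more often than the state. We show that the frequency of action switches converges almost surely, and that it is more than $2$ and less than $3/\log 2\approx 4.33$ times the frequency of state switches. Both constants are optimal. We also find the optimal upper constant for each signal precision. Finally, we show that actions are more volatile than the state for every symmetric signal distribution under which cascades can occur. In this generality the optimal factor is $1$, and neither symmetry nor the occurrence of cascades can be dropped.
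\end{abstract}

\maketitle

\section{Introduction}

When people imitate one another in a changing environment, their behavior alternates between inertia and sudden reversals. A technology or an investment strategy stays popular for as long as the evidence for it is fresh. Once the evidence has aged, a single dissenter can end its popularity, whether or not anything has changed. An observer who counts such reversals may therefore misjudge how unstable the environment is. How large is the error?

We address this question in the sequential learning model of \citet{MOS}. A binary state switches with probability $\eps$ in each period. Each agent sees all earlier actions and a private signal of precision $\alpha$, and tries to match the current state. If $\eps<\alpha(1-\alpha)$, information cascades form and dissolve forever. \citet{Huang} proves that actions then switch less often than signals but more often than the state. She leaves the size of the excess open, and reports simulations in which the ratio of action switches to state switches approaches a constant near $4$ as signals become weak and the state becomes persistent.

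Our main result (Theorem~\ref{thm:main}) determines the optimal bounds on this ratio. The ratio has a deterministic limit, which always lies strictly between $2$ and $3/\log 2$, and neither constant can be improved. In particular, more than half of all reversals are in excess of the number of state changes, at every parameter value for which cascades occur. The constant seen in the simulations is $3/\log2$. The theorem also gives the average time between action switches up to an additive error that does not depend on $\eps$.

For example, let $\alpha=0.8$ and $\eps=0.01$, so that a state lasts $100$ periods on average. The earlier bounds place the average time between action switches between $3$ and $44$ periods. Ours place it between $27.3$ and $33.6$.

The proof follows the public's confidence in the latest action. Confidence decays geometrically during a cascade, and outside cascades its expected next value is a constant. Balancing these two effects relates the time spent in cascades to the frequency of switches. This yields the upper bound and, when the state is stable enough, the lower bound. The lower bound is harder near $\eps=\alpha(1-\alpha)$, where it becomes tight. There we have to estimate the whole distribution of beliefs.

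We then ask whether excess volatility depends on signals being binary. It does not: for any symmetric signal distribution, the mere possibility of a cascade implies that actions switch more often than the state (Theorem~\ref{thm:general}).

\subsection*{Related Literature.}
Information cascades were introduced by \citet{Banerjee} and \citet{BHW}. The latter also give an example in which a possible one-time shock makes behavior more likely to change than the state. \citet{SS} treat general signals with a fixed state. For a changing state, \citet{MOS} show that cascades are temporary, \citet{HW} study inertia under memory loss, and \citet{DGH} and \citet{LPV} study the quality of learning in networks and from samples.

The closest work is \citet{Huang}, whose model and tie-breaking rule we adopt. Her Proposition~2 bounds the expected time between action switches by an explicit number $M(\alpha,\eps)<1/\eps$, and so guarantees an excess factor of $1/(\eps M)$. This factor tends to $1$ when $\alpha\to1$ and $\eps/(\alpha(1-\alpha))\to1$. Our results show that as $\eps\to0$ it is two thirds of the true ratio. She does not show that the switching frequency converges. Tracking the drift of the belief's distance from $1/2$ is an idea that she uses for public signals, in the proof of her Proposition~3.

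Our belief process is a random iteration with place-dependent probabilities. Its maps are discontinuous, so the classical ergodic theory of such iterations \citep{BDEG} does not apply. We instead combine a variation inequality in the style of \citet{LY} with the weighted-norm argument of \citet{HM}. The underlying condition, that points have few preimages on average, is related to the one used by \citet{BOS}.

\section{Model}

The state $\theta_t\in\{-1,+1\}$, $t=1,2,\dots$, is a Markov chain with uniform initial distribution and $\Prob[\theta_{t+1}\ne\theta_t\mid\theta_t]=\eps$. Agent $t$ observes $a_1,\dots,a_{t-1}$ and a signal $s_t\in\{-1,+1\}$. Given the states, signals are independent, and $s_t=\theta_t$ with probability $\alpha\in(1/2,1)$. Until Section~\ref{sec:general} we assume that $0<\eps<\alpha(1-\alpha)$. We write
\[
\rho=1-2\eps,\qquad b=2\alpha-1,\qquad B=b^2,\qquad u=2\alpha(1-\alpha)=\frac{1-B}{2}.
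\]
Thus $2\eps<u<1/2$ and $\rho>1/2$.

\subsection*{Agents' Behavior.}
Agent $t$ chooses the action $a_t\in\{-1,+1\}$ that is most likely to equal $\theta_t$. If indifferent, she repeats $a_{t-1}$, where $a_0=+1$. Let $q_t=\Prob[\theta_t=+1\mid a_1,\dots,a_{t-1}]$ be the public belief. It always weakly favors the latest action, so the \emph{confidence}
\[
y_t=a_{t-1}(2q_t-1)/b
\]
is nonnegative.

\subsection*{Cascade and Learning Regions.}
If $y_t\ge1$, agent $t$ repeats $a_{t-1}$ whatever her signal, and period $t$ belongs to a \emph{cascade}. If $y_t<1$, she follows her signal, and we call $t$ a \emph{learning period}. Her action is then \emph{supporting} if $a_t=a_{t-1}$ and \emph{opposing} otherwise.

\section{State and Signal Volatility}

Let $\mathcal Q_\theta(n)$, $\mathcal Q_s(n)$ and $\Qa(n)$ be the fractions of periods $t\le n$ with $\theta_t\ne\theta_{t+1}$, $s_t\ne s_{t+1}$ and $a_t\ne a_{t+1}$, respectively. By the ergodic theorem for finite Markov chains, $\mathcal Q_\theta(n)\to\eps$ and $\mathcal Q_s(n)\to\eps+\rho u$ almost surely. Theorem~1 of \citet{Huang} states that, almost surely,
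\begin{equation}\label{eq:huang}
\eps<\liminf_{n\to\infty}\Qa(n)\le\limsup_{n\to\infty}\Qa(n)<\eps+\rho u.
\end{equation}
We use only the last inequality, and only to show that our constant $2$ is optimal.

\section{The Main Result}

Define
\[
C(\alpha)=\frac{3u}{-(1-u)\log(1-u)}=3\Big(1-\sum_{j\ge1}\frac{u^j}{j(j+1)}\Big)^{-1}.
\]
The series shows that $C$ decreases from $3/\log2$ to $3$ as $\alpha$ increases from $1/2$ to $1$.

\begin{theorem}\label{thm:main}
For any $\alpha\in(1/2,1)$ and $\eps\in(0,\alpha(1-\alpha))$, there is a constant $Q=Q(\alpha,\eps)$ such that $\Qa(n)\to Q$ almost surely. Moreover:
\begin{enumerate}
\item[(i)] The ratio of action volatility to state volatility satisfies
\[
2<\frac Q\eps<C(\alpha)<\frac3{\log2}.
\]
\item[(ii)] The average time between action switches satisfies
\[
\frac1{C(\alpha)\eps}<\frac1Q<\frac1{C(\alpha)\eps}+\frac1{\alpha(1-\alpha)}.
\]
\item[(iii)] The bounds in (i) are optimal. The infimum of $Q/\eps$ over all parameters is $2$. For each $\alpha$, $Q/\eps\to C(\alpha)$ as $\eps\to0$. Finally, $Q/\eps\to3/\log2$ as $(\alpha,\eps)\to(1/2,0)$ along any path.
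\end{enumerate}
\end{theorem}

To see where $3/\log2$ comes from, suppose that signals are weak and $\eps$ is small. A cascade ends with confidence just below $1$. With probability about $1/2$, the next agent supports it. This doubles confidence and starts a cascade of about $(\log2)/(2\eps)$ periods. Otherwise she switches and confidence drops to nearly $0$. Her successor then switches with probability about $1/2$, and confidence returns to nearly $1$. Each such round contains on average $3/4$ of a switch and lasts $(\log2)/(4\eps)$ periods. This calculation is only a guide, and the proof does not rely on it.

\section{Analysis}

We describe the dynamics of confidence and state three propositions that imply Theorem~\ref{thm:main}. Their proofs are in the appendix.

\subsection{Belief Dynamics}
Let
\[
\pi(y)=\frac{1+By}2,\qquad U(y)=\rho\,\frac{1+y}{1+By},\qquad D(y)=U(-y),\qquad \bar\pi=\pi(1)=1-u.
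\]
In a cascade, $y_{t+1}=\rho y_t$. In a learning period with confidence $y$, Bayes' rule shows that the action is supporting with probability $\pi(y)$, in which case confidence moves to $U(y)\ge\rho$. Otherwise it moves to $D(y)\in(0,\rho]$. Note that
\begin{equation}\label{eq:mean}
\pi(y)U(y)+(1-\pi(y))D(y)=\rho.
\end{equation}
A supporting action at $y$ is followed by $k(y)=\#\{i\ge0:\rho^iU(y)\ge1\}$ cascade periods. The next learning period then has confidence
\[
\phi(y)=\rho^{k(y)}U(y)\in H:=[\rho,1).
\]
Restricted to learning periods, confidence is therefore a Markov chain $(Y_i)$ on $[0,1)$. It moves from $y$ to $\phi(y)$ with probability $\pi(y)$, and to $D(y)$ otherwise.

\begin{proposition}\label{prop:limit}
For every function $F$ of bounded variation on $[0,1)$, the average $\frac1n\sum_{i\le n}F(Y_i)$ converges almost surely to a constant $\avg F$.
\end{proposition}

We repeatedly use the \emph{martingale strong law}: if adapted random variables have uniformly bounded second moments, then their average differs from the average of their conditional means by a quantity that tends to zero almost surely. It gives
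\begin{equation}\label{eq:stat}
\avg F=\avg{\pi\,F\circ\phi+(1-\pi)\,F\circ D}.
\end{equation}
Put
\[
\bar y=\avg y,\qquad P=\frac{1+B\bar y}2,\qquad \sigma=\frac{1-B\bar y}{2},\qquad \bar k=\avg{\pi k},\qquad T=1+\bar k.
\]
Per learning period, $P$ and $\sigma$ are the frequencies of supporting and opposing actions, and $T$ is the average time elapsed. Hence, almost surely,
\begin{equation}\label{eq:Q}
\Qa(n)\to Q:=\sigma/T.
\end{equation}

\subsection{Bounds on Average Durations}
Cascade lengths are governed by the logarithm of confidence. This logarithm is what produces $C(\alpha)$ in the next result.

\begin{proposition}\label{prop:upper}
We have $0<1/Q-1/(C(\alpha)\eps)<2/u$.
\end{proposition}

For the lower bound, note that each cascade period lowers confidence by at least $2\eps$, so $U-\phi\ge2\eps k$. By \eqref{eq:mean} and \eqref{eq:stat}, $\bar y=\rho-\avg{\pi(U-\phi)}$. Therefore
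\begin{equation}\label{eq:drift}
2\eps T\le1-\bar y.
\end{equation}
If switches were rare, \eqref{eq:drift} would force average confidence to be low. But then few supporting actions would start cascades, and switches could not be rare. Making this precise gives the following.

\begin{proposition}\label{prop:lower}
We have $Q>2\eps$.
\end{proposition}

\subsection{Proof of Theorem \ref{thm:main}}
Convergence is \eqref{eq:Q}, and parts (i) and (ii) follow from Propositions~\ref{prop:upper} and~\ref{prop:lower}. By (ii),
\[
0<\frac\eps Q-\frac1{C(\alpha)}<\frac{\eps}{\alpha(1-\alpha)},
\]
which gives both limits in (iii). By \eqref{eq:huang}, $Q/\eps<1+\rho u/\eps$. The right side tends to $3-2u$ as $\eps\uparrow u/2$, and $3-2u\to2$ as $\alpha\to1/2$. So the infimum is $2$. \qed

\section{When Signals Are Not Binary}\label{sec:general}

We now allow any $\eps\in(0,1/2)$ and any informative signals that are independent given the states, with a distribution that depends only on the current state. Agents behave as before. Let $\zeta_t=2\Prob[\theta_t=+1\mid s_t]-1$, let $F$ be its unconditional distribution, and let $b>0$ be the largest point in the support of $|\zeta_t|$. Signals are \emph{symmetric} if $F$ is symmetric about zero. A cascade then occurs at time $t$ if $|2q_t-1|\ge b$.

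For binary signals, the condition $\eps<\alpha(1-\alpha)$ says exactly that cascades can occur. In this form, it suffices for excess volatility in general.

\begin{theorem}\label{thm:general}
Suppose that signals are symmetric and that a cascade occurs with positive probability. Then there is a constant $c>1$ such that $\liminf_{n}\Qa(n)\ge c\,\eps$ almost surely.
\end{theorem}

The idea is that a cascade can be entered only if the absence of a switch is informative enough to outweigh the decay of information. This requires switches to be likely at all moderate levels of confidence. A potential function then shows that these switches more than compensate for the time spent at high confidence.

The hypothesis on cascades cannot be dropped. If signals are uninformative except with probability $\lambda<\eps$, then $\limsup_n\Qa(n)\le\lambda$, since every switch needs an informative signal. The next result shows that the factor $2$ does not extend beyond binary signals, and that symmetry is needed.

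\begin{proposition}\label{prop:examples}
Let $\delta>0$.
\begin{enumerate}
\item[(i)] There are $\eps$ and a symmetric four-valued signal such that cascades occur with positive probability and $\limsup_n\Qa(n)\le(1+\delta)\eps$ almost surely.
\item[(ii)] There are $\eps$ and an asymmetric binary signal such that each action is, with positive probability, at some time taken regardless of the signal, and $\limsup_n\Qa(n)\le\delta\eps$ almost surely.
\end{enumerate}
\end{proposition}

\section{Conclusion}

With symmetric binary signals and temporary cascades, the frequency of reversals identifies the frequency of state changes up to a factor of $3/(2\log2)\approx2.16$, even if signal precision is unknown. With richer symmetric signals, reversals still overstate the instability of the environment, though possibly by very little.

Some questions remain. We do not have a closed form for $Q(\alpha,\eps)$, and we prove that the switching frequency converges only for symmetric binary signals. It would also be interesting to know how much asymmetry Theorem~\ref{thm:general} can tolerate.

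\appendix
\section{Omitted Proofs}

For the binary model, put $h=u/\eps-2>0$ and $\beta=B+h$. Direct calculation gives
\begin{equation}\label{eq:params}
2\eps=\frac{1-B}{2+h},\qquad \rho=\frac{1+\beta}{2+h},\qquad \rho-\bar\pi=\frac{uh}{2+h},\qquad D(\rho)=\frac{\rho}{2+\beta}.
\end{equation}

A \emph{cycle} starts in the first learning period after a supporting action and ends with the next supporting action. Let $p_j(y)$ be the probability, from confidence $y\in[0,1]$ and with the learning-period dynamics, of exactly $j$ opposing actions before the next supporting one. Then $p_0=\pi$ and $p_j=(1-\pi)\,p_{j-1}\circ D$. By induction $p_j$ is affine, and $0<p_j\le2^{-j}$. In particular,
\begin{equation}\label{eq:pj}
p_1(y)=\frac{1+B\rho-B(1+\rho)y}4,\qquad p_1(1)=\frac u2,\qquad p_2(1)=\frac{u(1+B\rho)}4.
\end{equation}
The starting points of cycles form a Markov chain on $H$ with transition operator
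\[
\mathcal PF=\sum_{j\ge0}p_j\,F\circ f_j,\qquad f_j=\phi\circ D^j.
\]

\begin{lemma}\label{lem:maps}
The following hold.
\begin{enumerate}
\item[(i)] Each $f_j$ is injective on $H$, and is continuous and monotone on each of at most two intervals that partition $H$.
\item[(ii)] The sets $f_0(H)$ and $f_2(H)$ are disjoint.
\item[(iii)] For all large $j$, the sets $f_j(H)$ are pairwise disjoint intervals.
\item[(iv)] For $i\in\{0,2\}$, we have $\sum_{j\ne i}\sup_Hp_j<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an interval $I\subset[0,1)$ \emph{short} if $U(y)/U(y')<1/\rho$ for all $y,y'\in I$. On a short interval, $\phi$ is injective, and it is continuous and increasing apart from at most one jump.

(i) Measure distances in the coordinate $\artanh(by)$. In this coordinate, $U$ and $D$ are isometries followed by $x\mapsto\artanh(\rho\tanh x)$, so they contract distances by a factor of at most $\rho$. Hence $U(D^jH)$ is strictly shorter than $H$. On the other hand, for $z\ge\rho$ the interval $[z,z/\rho]$ is at least as long as $H$, because $\artanh(bz/\rho)-\artanh(bz)$ increases in $z$. So $D^jH$ is short.

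(ii) Since $D$ is injective and maps $(0,1)$ into $(0,\rho)$, the intervals $D^jH$ are pairwise disjoint. By \eqref{eq:params},
\[
D^2(\rho)=\rho-\frac{\rho^2(1-B)}{2+\beta-B\rho}\ge\rho-\frac{1-B}{2+h}=2\rho-1.
\]
Thus $H$ and $D^2H$ lie in $[2\rho-1,1)$. This interval is short because $U(1)/U(y)\le2/(1+y)$.

(iii) The disjoint intervals $D^jH$ converge to the fixed point of $D$, which has a short neighborhood. At most one of them straddles the jump of $\phi$ in that neighborhood.

(iv) Let $c_j$ be the negative part of the slope of $p_j$. Then $\sup_Hp_j=p_j(1)+2\eps c_j$ and $c_j\le p_j(0)\le2^{-j}$. Since $\sum_jp_j(1)=1$, we need $2\eps\sum_{j\ne i}c_j<p_i(1)$. For $i=0$ this follows from $2\eps<1/2<\bar\pi$. For $i=2$, we have $c_0=0$ and $c_1=B(1+\rho)/4$. Also $\sum_{j\ge3}p_j(0)$ is the probability of three opposing actions from $0$, which is at most $(1-B\rho)/8\le(1-B)/4$. Hence $\sum_{j\ne2}c_j\le(1+B\rho)/4$. Now use $2\eps<u$ and \eqref{eq:pj}.
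\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
For a function $F$ on $H$, let $\var F$ be its total variation and let $\osc F=\sup F-\inf F$. Let $V_j$ be the sum of the variations of $F$ on the images of the one or two monotone pieces of $f_j$. By Lemma~\ref{lem:maps}(i) and (ii), $V_j\le\var F$ and $V_0+V_2\le\var F$. Normalizing $\inf F=0$, we have
\[
\var(p_j\,F\circ f_j)\le(\sup\nolimits_Hp_j)(V_j+\osc F)+2^{-j}\osc F.
\]
Let $\kappa<1$ be the larger of the two sums in Lemma~\ref{lem:maps}(iv). Summing over $j$ gives
\[
\var\mathcal PF\le\kappa\var F+4\osc F.
\]
Fix $J>8/(1-\kappa)$ and $J$ indices as in Lemma~\ref{lem:maps}(iii). Let $\omega>0$ be a lower bound for the corresponding functions $p_j$. For one of these indices, $F\circ f_j$ has oscillation at most $\var F/J$. Hence
\[
\osc\mathcal PF\le(1-\omega)\osc F+\frac\omega J\var F.
\]
The two inequalities show that $\mathcal P$ contracts the seminorm $\osc F+\frac\omega8\var F$ by the factor $\max\{1-\omega/2,\ \kappa+8/J\}<1$. So for $F$ of bounded variation, $\mathcal P^nF$ converges uniformly and geometrically to a constant.

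Now let $F$ have bounded variation on $[0,1)$. Its expected sum over a cycle is $\hat F=\sum_jp_j\sum_{i\le j}F\circ D^i$, which has bounded variation on $H$. Let $c=\lim_n\mathcal P^n\hat F$. The function $G=\sum_{n\ge0}(\mathcal P^n\hat F-c)$ is bounded and satisfies $G-\mathcal PG=\hat F-c$. The number of learning periods in a cycle has uniformly geometric tails. So, by the martingale strong law, the average of the cycle sums of $F$ tends to $c$ almost surely. Dividing by the corresponding limit for $F=1$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Let $L=\log(1/\rho)$, so that $2\eps\le L\le2\eps/(1-2\eps)$. Let
\[
g(y)=\pi(y)\log\frac{1+y}{1+By},\qquad g_1=g(1),\qquad C=C(\alpha)=\frac{3u}{g_1}>3.
\]
We have $g(0)=0$ and $g''(y)=-2u^2/((1+y)^2(1+By))$. Therefore
\begin{equation}\label{eq:g}
g_1y\le g(y)\le g_1y+u^2y(1-y).
\end{equation}
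The definition of $\phi$ gives $L\pi(k+1)=g+\pi\log(1/\phi)$. Since $T=\avg{\pi(k+1)}+\sigma$,
\begin{equation}\label{eq:LT}
LT=\avg g+\avg{\pi\log(1/\phi)}+L\sigma.
\end{equation}
Put $A=\avg{\pi(1-\phi)}\ge0$. Equation \eqref{eq:stat} with $F(y)=y$ reads $\bar y=P-A+\rho(1-\bar y)/2$, which rearranges to
\begin{equation}\label{eq:sigma}
2\sigma=3u\bar y+A+\eps(1-\bar y).
\end{equation}
Using $\log(1/\phi)\ge1-\phi$ and $1-\bar y\le2\sigma$, we obtain
\[
CLT\ge3u\bar y+A+3L\sigma\ge\sigma(2-2\eps+3L).
\]
Moreover $L(1-3\eps)\le2\eps(1-3\eps)/(1-2\eps)<2\eps(1-\eps)$, so $2-2\eps+3L>L/\eps$. Hence $\sigma/T<C\eps$.

For the other bound, we have $\phi(1-\phi)\le2\eps$ and
\[
(1-\pi)D(1-D)=\frac{\rho(1-y)}2\cdot\frac{(1-B)y+2\eps(1-y)}{1-By}\le\frac{y(1-y)}2+\eps.
\]
So \eqref{eq:stat} gives $\avg{y(1-y)}\le6\eps$. As $\log(1/\phi)\le L$, equations \eqref{eq:g} and \eqref{eq:LT} yield $T\le1+3u^2+g_1\bar y/(2\eps)$. Finally, $\sigma\ge u$, and $\sigma\ge3u\bar y/2$ by \eqref{eq:sigma}. Thus $T/\sigma\le(1+3u^2)/u+1/(C\eps)<2/u+1/(C\eps)$.
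\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Suppose that $Q\le2\eps$. By \eqref{eq:drift}, $\sigma\le2\eps T\le1-\bar y$. This gives $\bar y\le1/(2-B)$, and so $\sigma\ge(1-B)/(2-B)$ and $T\ge\sigma/(2\eps)\ge(2+h)/(2-B)$. In summary,
\begin{equation}\label{eq:contra}
\bar y\le\frac1{2-B},\qquad P\le\frac1{2-B},\qquad\bar k\ge p^*:=\frac\beta{2-B}.
\end{equation}
We derive a contradiction in each of three parameter ranges.

\medskip\noindent\textbf{Step 1: $\beta>1$.}
We have $1+k(1/\rho-1)\le\rho^{-k}\le(1+y)/(1+By)$, so
\begin{equation}\label{eq:k}
k(y)\le\frac{(1+\beta)y}{1+By}.
\end{equation}
Hence $\bar k\le(1+\beta)\bar y/2<p^*$, a contradiction.

\medskip
From now on $\beta\le1$, so \eqref{eq:k} gives $k\le1$. Then $p:=\bar k$ is the frequency of cascades per learning period, and $r=p/P$ is the fraction of cycles that end in a cascade. By \eqref{eq:contra},
\begin{equation}\label{eq:r}
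1-r\le1-\beta=2u-h.
\end{equation}
Let $z_0=1$ and $z_{j+1}=U^{-1}(z_j)$. A supporting action starts a cascade exactly when $y\ge z_1$. After a cascade, confidence lies in $[\rho,w)$, where $w=\rho U(1)$. Explicitly,
\[
z_1=\frac1{1+h},\qquad z_2=\frac{1-(1+h)\beta}{(1+h)^2-B},\qquad \rho<w=\frac{\rho^2}{\bar\pi}\le\bar\pi+\frac h2.
\]
The last bound holds because $w-\bar\pi=(\rho-\bar\pi)\big(2+(\rho-\bar\pi)/\bar\pi\big)$ and $\rho-\bar\pi\le h/(2(2+h))$. For fixed $B$, both $\rho$ and $w$ increase with $h$, while $z_1$ decreases.

\medskip\noindent\textbf{Step 2: $\beta\le1$ and $h>6u/7$.}
Since $D(\rho)<1/2<z_1$, a cycle with exactly one opposing action does not end in a cascade. By \eqref{eq:pj}, such a cycle has conditional probability at least $u/2$. We contradict \eqref{eq:r} in four cases.

\emph{(a) $h>3u/2$.} Here $1-r\ge u/2>2u-h$.

\emph{(b) $h\le3u/2$ and $z_1\le\rho$.} We claim that $D^2(w)\le z_1$, that is, $D(w)\ge-z_2$. The quantity $-z_2=(\rho-z_1)/(\rho-Bz_1)$ increases with $h$, and $D(w)/\rho$ decreases with $h$. Evaluating at $h=3u/2$ gives
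\[
-z_2\le\frac{4-3u}{20+9u},\qquad\frac{D(w)}\rho\ge\frac{16-16u-9u^2}{48-32u-7u^2}.
\]
Also $\rho\ge\max\{1/(1+h),(1+h)/(2+h)\}\ge3/5$. The claim follows because, for $u\le1/2$,
\begin{multline*}
3(16-16u-9u^2)(20+9u)-5(4-3u)(48-32u-7u^2)\\=u(832-1312u-348u^2)>0.
\end{multline*}
For $y\in H$, all iterates $D^jy$ with $j\ge1$ lie in $[Dy,D^2y]$. So a cycle that starts in $[\rho,w)$ with an opposing action does not end in a cascade. A fraction $r$ of cycles start after a cascade, and hence $1-r\ge ru+(1-r)u/2$. This gives $1-r\ge u/(1+u/2)$.

Now $z_1\le\rho$ means $h\ge(1-\beta)/\beta$, so $2u\ge(1-\beta^2)/\beta$. Here $\beta<1$, and therefore $u(1+\beta)/2\ge(1-\beta)(1+\beta)^2/(4\beta)>1-\beta$. This is equivalent to $u/(1+u/2)>1-\beta$.

\emph{(c) $h>u$ and $z_1>\rho$.} Only a cycle without opposing actions can end in a cascade. So $1-r\ge u>2u-h$.

\emph{(d) $6u/7<h\le u$ and $z_1>\rho$.} We claim that $\rho U(w)<z_1$. By monotonicity it suffices to take $h=u$. Then $\rho=(2-u)/(2+u)$, and $w\le1-u/2$ because $3u+u^2\le2$. Thus
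\[
\frac{\rho U(w)}{z_1}\le\frac{(2-u)^2(1+u)(4-u)}{(2+u)^2(4-5u+2u^2)}<1,
\]
as the denominator exceeds the numerator by $u^2(4-4u+3u^2)$. As in (c), only a cycle without opposing actions can end in a cascade, and this has conditional probability at most $\bar\pi$. By the claim, at most two consecutive cycles do so. Hence $r\le(\bar\pi+\bar\pi^2)(1-r)$, and
\[
1-r\ge\frac u{1-\bar\pi^3}\ge\frac{8u}7>2u-h.
\]

\medskip\noindent\textbf{Step 3: $h\le6u/7$.}
First, $w\le z_1$. By monotonicity it suffices to check $\rho^2(1+h)\le1-u$ at $h=6u/7$, where it follows from
\[
7(1-u)(7+3u)^2-(7-4u)^2(7+6u)=u(49-7u-159u^2)>0.
\]

\emph{Counting backwards from a cascade.}
In a learning period, let $Z=y$ if the action is supporting and $Z=-y$ otherwise. Let $S(\tau)$ and $\Gamma(z)$ be the long-run fractions of learning periods with $y\ge\tau$ and with $Z\ge z$. The next learning period has confidence $U(Z)$ if $Z<z_1$, and $\rho U(Z)<w$ otherwise. Hence, for $z\in(-1,z_1]$,
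\begin{equation}\label{eq:flow}
\Gamma(z)-p\le S(U(z))\le\Gamma(z),\qquad\text{with equality on the left if }U(z)\ge w.
\end{equation}
Also $\Gamma(z_1)=p$, and $\Gamma(z)\le\min\{P,\bar\pi S(z)\}$ for $z>0$. Define
\[
\xi_1=\beta,\qquad\xi_{j+1}=\beta+\xi_j/\bar\pi,\qquad x_j=1-z_j.
\]
If $j\ge1$ and $z_j\ge w$, then $\Gamma(z_{j+1})\ge p+\Gamma(z_j)/\bar\pi$. Since $\Gamma\le1$, there is a first index $n$ with $z_n<w$. We have $n\ge2$ and $z_n>0$. Writing $v=-z_{n+1}$, we obtain
\begin{equation}\label{eq:count}
p\,\xi_n/\beta\le\Gamma(z_n)\le\min\{P,\ \bar\pi\,\Gamma(-v)\}.
\end{equation}
By \eqref{eq:contra}, $\xi_2\le\xi_n\le1$. Since $\xi_2=\beta(3+B)/(1+B)$,
\begin{equation}\label{eq:range}
B<\beta<0.42,\qquad h\le\frac{1-2B-B^2}{3+B}\le\frac{1-2B}3.
\end{equation}
The bound on $w$ gives
\begin{equation}\label{eq:xn}
x_n>1-w\ge(1-\beta)/2.
\end{equation}
It also follows from \eqref{eq:params} that $D(\rho)\le(1+\beta)/(2(2+\beta))<0.3$. So $v\ge\rho$ implies $x_n=1-D(v)>0.7$.

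\emph{Confidence is nearly uniform.}
Let $E=\sup_{\tau\in[0,1]}|S(\tau)-(1-\tau)|$. The frequency $S^>(\tau)$ of $y>\tau$ is also within $E$ of $1-\tau$. For $z\in[0,1)$, integration by parts gives
\[
\Gamma(z)=\pi(z)S(z)+\frac B2\int_z^1S,\qquad 1-\Gamma(-z)=(1-\pi(z))S^>(z)-\frac B2\int_z^1S.
\]
Hence $|\Gamma-\Gamma_0|\le\bar\pi E$ on $(-1,1)$, where $\Gamma_0(z)=(1-z)/2+B(1-z^2)/4$. Next,
\[
\Gamma_0(z)-(1-U(z))=\frac{B(1-z^2)}4+\frac{B(1-z^2)}{2(1+Bz)}+\frac{uh}{1+\beta}U(z).
\]
For $B\le0.42$ we have $1-z^2\le1.05(1+Bz)$. So for $z\in(-1,z_1]$ the right side lies in $[0,\,0.775B+uh]$. By \eqref{eq:flow}, $E\le\bar\pi E+\max\{p,\ 0.775B+uh\}$. By \eqref{eq:range},
\[
\frac{p^*}u-h\le\frac{B(1+3h/2)}{(1-B)(1-B/2)}\le\frac{1.5B}{1-B}.
\]
Therefore
\begin{equation}\label{eq:E}
E\le E_0+\frac{p-p^*}u,\qquad E_0:=h+\frac{1.55B}{1-B}.
\end{equation}

\emph{Upper bounds on $\xi_n$.} We show that
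\begin{align}
\xi_n&\le\bar\pi&&\text{if }v\le0,\label{eq:I}\\
\xi_n-x_n&<\tfrac12h+1.75B&&\text{if }0<v<\rho\text{ and }B\le0.36,\label{eq:II}\\
\xi_n-x_n&<\tfrac34h+2.1B&&\text{if }v\ge\rho\text{ and }B\le0.2.\label{eq:III}
\end{align}
If $v\le0$, then $\Gamma(-v)\le P$, and \eqref{eq:I} follows from \eqref{eq:count} and \eqref{eq:contra}.

Let $v>0$, and let $W$ be the frequency of $y\le v$. Then $\Gamma(-v)\le P+W/2$ and $W\le v+E$. If $v<\rho$, confidence $y\le v$ arises only from an opposing action at confidence at least $s=D^{-1}(v)$. In that case $W\le S(s)/2\le(1-s+E)/2\le v+E/2$. Put $\vartheta=1/2$ if $v<\rho$ and $\vartheta=1$ otherwise. By \eqref{eq:count} and \eqref{eq:E},
\[
\frac{p\,\xi_n}{\beta\bar\pi}\le\frac1{2-B}+\frac{v+\vartheta E_0}2+\frac{p-p^*}{2u}.
\]
Since $\xi_n/(\beta\bar\pi)\ge2>1/(2u)$, this remains true with $p$ replaced by $p^*$. Thus
\[
\xi_n\le\bar\pi\big[1+(1-B/2)(v+\vartheta E_0)\big].
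\]
We also have $1-x_n=D(v)\le\rho-\bar\pi(1-B)(v+Bv^2)$. Adding these bounds, and using $v/2-(1-B)v^2\le1/(16(1-B))$ and $\rho-\bar\pi\le(1-B)h/4$, gives
\[
\xi_n-x_n\le\Big(\frac14+\frac\vartheta2\Big)h+\Big(1+\frac{1+B}{32(1-B)}+\frac{1.55\,\vartheta\,(2+B-B^2)}{4(1-B)}\Big)B.
\]
The last bracket increases with $B$. It is below $1.742$ at $(\vartheta,B)=(1/2,0.36)$, and below $2.094$ at $(\vartheta,B)=(1,0.2)$. This proves \eqref{eq:II} and \eqref{eq:III}.

\emph{Lower bounds on $\xi_n$.} It remains to contradict \eqref{eq:I}--\eqref{eq:III}. Let $R_j=\xi_j-(1+\frac43h)x_j$. We have
\[
\xi_2=3\beta-\frac{B\beta}{\bar\pi},\qquad x_2=\frac{h(3+2h+B)}{(1+h)^2-B}.
\]
Since $(1+\frac43h)(3+2h+B)\le3((1+h)^2-B)+4B(1+h/3)$, it follows that
\begin{equation}\label{eq:R2}
R_2\ge\Big(3-\frac\beta{\bar\pi}-\frac{4h}{1+h-B}\Big)B.
\end{equation}

\emph{Case $n\ge3$.} Here $\xi_3=\beta(1+\bar\pi^{-1}+\bar\pi^{-2})\le1$. This forces $B<1/5$, since otherwise $\xi_3>49/45$. Then $1/\bar\pi>5/3$ and $\beta<1/5$. It also gives $\beta/\bar\pi\le1/3$ and $\beta\le(1+B)^2/7$, so $h\le1/7$. As $1+h-B\ge4/5+2h$, inequality \eqref{eq:R2} yields $R_2\ge(3-\frac13-\frac{10}{19})B>2.1B$.

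For $2\le j<n$ we have $x_1\le x_j\le1/2$, so $\mu:=(2+h)x_j/(1+h)\le1$. The recursion for $z_j$ gives
\[
x_{j+1}=\frac{(1-B)x_1+(1+B)\mu}{1-B+B\mu}\le x_1+\frac\mu{1+B}+2B.
\]
The inequality holds because $\frac{(1+B)\mu}{1-B+B\mu}-\frac\mu{1+B}$ increases on $[0,1]$ and is at most $2B$ at $\mu=1$. Now
\[
\frac\mu{1+B}=\frac{x_j}{\bar\pi}-\frac{hx_j}{(1+h)(1+B)},\qquad\Big(1+\frac43h\Big)x_1=h+\frac{hx_1}3\le h+\frac{hx_j}{1+B}.
\]
Hence $R_{j+1}\ge R_j/\bar\pi+B-2(1+\frac43h)B$. If $R_j\ge2.1B$, this is at least $(3.5-\frac{29}{21})B>2.1B$. By induction,
\[
\xi_n-x_n\ge\tfrac43hx_n+2.1B.
\]
By \eqref{eq:xn}, $\frac43x_n>\frac12$. This contradicts \eqref{eq:II}. It also gives $\xi_n>(1-\beta)/2+h/2+B=\bar\pi$, contradicting \eqref{eq:I}. If $v\ge\rho$, then $\frac43x_n>\frac43\cdot0.7>\frac34$, contradicting \eqref{eq:III}.

\emph{Case $n=2$ and $v\le0$.} By \eqref{eq:I}, $\beta\le(1+B)^2/(2(3+B))\le(1+2B)/6$. So $h\le1/6$ and $\beta<1/4$. Then \eqref{eq:R2} gives $R_2\ge(3-\frac12-\frac89)B>B$, and \eqref{eq:xn} gives $\frac43x_2>\frac12$. As before, $\xi_2>\bar\pi$, a contradiction.

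\emph{Case $n=2$ and $v>0$.} The condition $v>0$ says $z_2<\rho$, which is equivalent to $2h(2+h)(1+\beta)>(1-B)^2$. If $h\le(1-2B)/6$, the left side is at most $(1-2B)(13-2B)(7+4B)/108\le1-2B$, which is impossible. Together with \eqref{eq:range}, this shows that
\begin{equation}\label{eq:wedge}
\frac{1-6h}2<B\le\frac{1-3h}2,\qquad 4B^2+7B<3.
\end{equation}
In particular $B<0.36$. Next, $x_2\le0.7$ is equivalent to $1.3h^2+1.6h+B(h+0.7)\le0.7$. This holds because the left side is at most $0.7(3h+2B)$. So $v<\rho$, and \eqref{eq:II} applies.

Since $\beta/\bar\pi=\xi_2/(1+\bar\pi)\le2/3$, we have $\xi_2\ge3h+\frac73B$. To contradict \eqref{eq:II}, it suffices to show that $x_2\le\frac52h+\frac7{12}B$. Clearing denominators, this reads
\[
G:=30h^3+36h^2-6h+7B(1-4h+h^2-B)\ge0.
\]
As $G$ is concave in $B$, we only need to check the endpoints of the range of $B \ge 0$ allowed by the first condition in \eqref{eq:wedge}:
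\begin{itemize}
\item If $h\ge1/6$ and $B=0$, then $G=30h^3+6h(6h-1)\ge0$.
\item If $h\le1/6$ and $B=(1-6h)/2$, then $G=30h^3+B(3.5-19h+7h^2)\ge0$.
\item If $B=(1-3h)/2$, then $G=19.5h^3+(65.75h^2-20h+1.75)>0$, since the quadratic has negative discriminant.
\end{itemize}
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $x_t=a_{t-1}(2q_t-1)\in[0,\rho]$. Since a cascade can occur, $b<1$. Define
\[
\sigma(x)=\int_{\zeta>x}(1-x\zeta)\,dF,\qquad\psi(x)=\int(\zeta-x)_+\,dF,\qquad d(x)=\frac{b-x}{1-bx}.
\]
Given the state $\theta$, the distribution of $\zeta_t$ is $(1+\theta\zeta)\,dF$. By symmetry and Bayes' rule, when $x_t=x$ the action switches with probability $\sigma(x)$, and
\[
\frac{x_{t+1}}\rho=\frac{\psi(x)}{\sigma(x)}\ \text{ after a switch},\qquad\frac{x_{t+1}}\rho=\frac{x+\psi(x)}{1-\sigma(x)}\ \text{ otherwise}.
\]
The function $\sigma$ is nonincreasing and at most $1/2$, and $\psi(x)\le\sigma(x)d(x)$ for all $x$.

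\emph{Switches are likely at moderate confidence.}
We claim that there is $\tau$ such that, with $s=\rho\tau$,
\begin{equation}\label{eq:tau}
s<d(s)<\tau,\qquad\sigma(s)\ge2\eps,\qquad\sigma(\tau)>\eps.
\end{equation}
Let $\tau_0\in(0,b)$ solve $d(\rho\tau_0)=\tau_0$, so that $b=(1+\rho)\tau_0/(1+\rho\tau_0^2)$. The first condition in \eqref{eq:tau} holds for all $\tau$ slightly above $\tau_0$.

After a switch, $x_{t+1}\le\rho b$. Since $x_1=0$ and a cascade can occur, there is therefore $x_*<b$ with
\begin{equation}\label{eq:entry}
\frac{x_*+\psi(x_*)}{1-\sigma(x_*)}\ge\frac b\rho.
\end{equation}
The numerator is at most $b$, so $\sigma(x_*)\ge2\eps$. If $x_*>\tau_0$, the claim follows by monotonicity of $\sigma$.

Suppose that $x_*\le\tau_0$, and let $m=\int|\zeta|\,dF$. The left side of \eqref{eq:entry} equals $(x_*+m')/(1+x_*m')$, where $m'$ is the mean of $F$ conditional on $\zeta\ge-x_*$. By symmetry, $0\le m'\le m$. Hence $(\tau_0+m)/(1+\tau_0m)\ge b/\rho$. If $m\le\tau_0/\rho$, this fraction would be at most $(1+\rho)\tau_0/(\rho+\tau_0^2)<b/\rho$. So $m\ge\tau/\rho$ for $\tau$ slightly above $\tau_0$. For $x\ge s$ we then have
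\[
\tau/\rho\le m\le x+2\psi(x)\le x+2\tau\sigma(x).
\]
Taking $x=s$ and $x=\tau$ gives $\sigma(s)\ge(1/\rho-\rho)/2\ge2\eps$ and $\sigma(\tau)\ge\eps/\rho$. This proves \eqref{eq:tau}.

\emph{A potential function.}
Choose $\vartheta<1$ with $d(s)\le\vartheta\tau$ and $(1+\vartheta)\sigma(\tau)\ge2\eps$. Note that $s\le\vartheta\tau$. Let $\Phi(x)=(x/\rho-\tau)_+$. Writing $\sigma=\sigma(x)$ and $\psi=\psi(x)$, the conditional mean of $\Phi(x_{t+1})$ given $x_t=x$ is
\[
V(x)=(x-\tau+\psi+\tau\sigma)_++(\psi-\tau\sigma)_+.
\]
We show that
\begin{equation}\label{eq:potential}
V(x)-\Phi(x)\le(1+\vartheta)\tau\sigma(x)-2\eps\tau.
\end{equation}

If $x\ge s$, then $\psi\le\vartheta\tau\sigma$, so $V(x)\le(x-\tau+(1+\vartheta)\tau\sigma)_+$. The bracket is nonnegative: either $x\ge\tau$, or $x-\tau\ge-2\eps\tau$ and $(1+\vartheta)\sigma\ge2\eps$. Since $\Phi(x)\ge x-\tau+2\eps\tau$, we get \eqref{eq:potential}.

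If $x<s$, then $\Phi(x)=0$ and $\sigma\ge2\eps$. On $[0,s]$ we have $d(x)>x$, so $|d'(x)|=(1-d(x)^2)/(1-x^2)<1$. Hence $\psi\le\sigma(\vartheta\tau+s-x)$. Now $V(x)$ is the largest of
\[
0,\qquad\psi-\tau\sigma,\qquad x-\tau+\psi+\tau\sigma,\qquad x-\tau+2\psi.
\]
The first two are at most $s\sigma\le\vartheta\tau\sigma$, and so satisfy the bound because $\sigma\ge2\eps$. Since $2\sigma\le1$, the last two are at most $s-\tau+(1+\vartheta)\tau\sigma$, and $s-\tau=-2\eps\tau$. This proves \eqref{eq:potential}.

Average \eqref{eq:potential} along the process. Since $\Phi$ is bounded, the martingale strong law gives $\liminf_n\Qa(n)\ge2\eps/(1+\vartheta)$ almost surely.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:examples}]
Throughout, $\kappa>0$ is small.

(i) Let $\eps=\kappa^8/2$. Each agent receives a binary message and learns its quality. With probability $\kappa$ the message is strong, and wrong with probability $\kappa^8$. Otherwise it is weak, and wrong with probability $\kappa^6$. Let $e_t=\min\{q_t,1-q_t\}$. Agent $t$ follows every message if $e_t>\kappa^6$, overturns her predecessor only on a strong message if $\kappa^8<e_t\le\kappa^6$, and is in a cascade if $e_t\le\kappa^8$.

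Suppose that agent $t$ does not switch. In these three ranges, $e_{t+1}$ is at most
\[
(1-\kappa)\kappa^6+\kappa^9+\eps,\qquad\frac{(1-\kappa/2)\kappa^6}{1-\kappa^6}+\eps,\qquad\kappa^8+\eps,
\]
respectively. Each bound is below $\kappa^6$. So for $t\ge2$, a weak message can cause a switch only immediately after another switch.

Let $\bar Q=\limsup_n\Qa(n)$. By the martingale strong law, switches to the wrong action have upper frequency at most $\kappa^9+\kappa^6\bar Q$. Up to an additive constant, the number of switches is at most the number of state changes plus twice the number of switches to the wrong action. (This count is also used in the proof of Proposition~4 of \citealp{Huang}.) Hence $\bar Q\le\eps(1+4\kappa)/(1-2\kappa^6)$.

Finally, suppose that agents $2$ and $3$ switch and agent $4$ does not, which has positive probability. As $\kappa\to0$, Bayes' rule gives $e_2\sim\kappa^6$, $e_3\sim\kappa^2$, $e_4\sim\kappa^4$ and $e_5=\eps+O(\kappa^{10})<\kappa^8$. So a cascade occurs.

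(ii) Let $s_t=+1$ have probability $3\kappa$ in state $+1$ and $\kappa$ in state $-1$. The two signals have log-likelihood ratios $\log3$ and $-\lambda$, where $\lambda=\log\frac{1-\kappa}{1-3\kappa}\le3\kappa$. Agents follow their signals when the public log-likelihood ratio lies in $(-\log3,\lambda)$. For small $\eps$, the process can leave this interval at either end, so cascades on both actions occur.

After a switch to $-1$, the public log-likelihood ratio is at least $-\lambda$. As long as signals are negative, each of the next $N=\lfloor\log(3/2)/\lambda\rfloor$ agents faces a ratio of at least $-\log(3/2)$. With conditional probability at least $1-(1-\kappa)^N\ge1/10$, one of them receives a positive signal. She switches to $+1$ with a posterior of at least $2/3$. The ensuing cascade continues at least as long as $2q_t-1\ge\lambda/2$, and $2q_t-1$ decays by the factor $\rho$ in each period. So this run of $+1$ actions lasts at least $\log(1/(5\kappa))/(4\eps)$ periods. By the martingale strong law,
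\[
\limsup_n\Qa(n)\le\frac{80\,\eps}{\log(1/(5\kappa))}.
\]
Taking $\kappa$ small proves both parts.
\end{proof}

\end{document}
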